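\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\newcommand{\pr}{\noindent{\bf Proof}. }
\newcommand{\re}{\noindent{\bf Remark}. }
\newcommand{\pa}{\partial}
\newcommand{\hs}{\hspace{1cm}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\vs}{\varsigma}
\newcommand{\cA}{{\cal A}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
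\newcommand{\cR}{{\cal R}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\bbE}{{\mathbb{E}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}

\begin{document}

\title{Algebraic screening for a quantum plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a two-component quantum plasma on $\bbZ^3$ at high temperature, with Fermi or Bose
statistics and unequal masses. We show that a test charge is completely screened, and that the
screened potential, the screening cloud, and the static charge-charge response are asymptotic to
nonzero multiples of $|x|^{-6}$, $|x|^{-8}$, and $|x|^{-10}$. The proof turns the plasma into a dipole gas,
which is then analyzed with the renormalization group.
\end{abstract}

\section{Introduction}

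\subsection{overview}

We study two species of quantum particles with charges $\pm1$ in a rectangular box $\La\subset\bbZ^3$
with grounded walls. Both species are fermions ($\vs=-1$) or both are bosons ($\vs=1$).
Let $c_\pm(x)$ be the annihilation operators, let $n_\pm=c_\pm^*c_\pm$, and let $q=n_+-n_-$.
The Coulomb potential is $C_\La=(-\De_\La)^{-1}$, where $\De_\La$ is the lattice Laplacian with
Dirichlet boundary conditions. In the presence of an external charge density $\la_0$ the Hamiltonian is
\begin{equation}
H(\la_0)=-\sum_\pm t_\pm\sum_{x,y\in\La:\,|x-y|=1}c^*_\pm(x)c_\pm(y)
+\frac{e^2}{2}\big(q+\la_0,\,C_\La(q+\la_0)\big).
\end{equation}
The hopping amplitudes $t_\pm$ play the role of inverse masses. With activity $z$ and local chemical potentials
$\la_\pm$, the grand canonical partition function is
\begin{equation}\label{Z}
Z_\La(\la)=\mathrm{Tr}\exp\Big(-\be H(\la_0)+\sum_\pm\sum_{x\in\La}(\log z+\la_\pm(x))\,n_\pm(x)\Big).
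\end{equation}
Screening is described by the static response functions
\begin{equation}
G^\La_{ab}(x,y)=\frac{\pa^2\log Z_\La}{\pa\la_a(x)\,\pa\la_b(y)}\Big|_{\la=0}\hs a,b\in\{0,+,-\}.
\end{equation}
An index $q$ stands for the difference of $+$ and $-$, so that $G_{qb}=G_{+b}-G_{-b}$.
Then $-\be^{-1}G_{00}$ is the effective potential between two infinitesimal test charges, which in the vacuum would be
$e^2C_\La$. The function $G_{q0}$ is the cloud of charge induced by a test charge. The functions $G_{\pm\pm}$ and
$G_{qq}$ are the truncated Duhamel correlations of the particle and charge densities.

For a weakly coupled classical plasma such functions decay exponentially. This is Debye screening. It was proved on the
lattice by Brydges \cite{Bry78}, and in the continuum by Brydges and Federbush \cite{BrFe80} and by Imbrie \cite{Imb83}.
Federbush suggested that quantum fluctuations spoil the exponential decay, see \cite{BrFe81}. The perturbative work of
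Alastuey and Martin \cite{AlMa89}, Cornu and Martin \cite{CoMa91}, and Cornu \cite{Cor96}, \cite{Cor97} turned this
into a precise prediction, known as algebraic screening; see also Brown and Yaffe \cite{BrYa01}.
The plasma should still screen, but with tails $|x|^{-6}$ between particles, $|x|^{-8}$ between a particle or a test charge
and the charge density, and $|x|^{-10}$ between charge densities.

The rigorous results are more limited. Brydges and Seiler \cite{BrSe86} proved non-exponential decay for certain
correlations depending on imaginary time in lattice models. Brydges and Keller \cite{BrKe94} introduced an approximation
to the plasma which captures the power laws, and proposed a strategy for the plasma itself.
Fr\"ohlich and Park \cite{FrPa78} obtained the infinite volume limit for charge symmetric Bose systems by correlation
inequalities. A proof of algebraic screening is listed as an open problem in the reviews of Brydges and Martin \cite{BrMa99}
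and Alastuey \cite{Ala10}. We know of no earlier proof of the predicted asymptotics, or of upper bounds with these exponents,
for a quantum Coulomb Hamiltonian.

In this paper we prove all three laws for the static response of the lattice plasma. The method comes from
Dimock's paper \cite{Dim09} on the classical dipole gas, which builds on the renormalization group (RG) of Brydges and Slade
\cite{Bry09} and on earlier work of Gaw\c{e}dzki and Kupiainen \cite{GaKu83} and Brydges and Yau \cite{BrYa90}.
Dimock tunes the dielectric constant once, using the translation invariant flow on the whole lattice.
The terms which break translation invariance are never cancelled. They live near a set of lower dimension, and for that reason
they contract. We use this idea for the walls of the box, for the test charges, and also for the faces of the RG blocks,
where it leads to a short form of the RG step. For observables in the classical dipole gas see \cite{BrKe94b}, \cite{Le13}.

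A dipole gas appears for the following reason. In the sine-Gordon representation the electric potential depends on imaginary time.
Its time average is screened as in the classical theory, and we integrate it out by a convergent expansion.
The rest of the potential is seen only by a particle which hops, and then only through its gradient. It remains massless, and it
is the field of a dipole gas with infinitely many components. This picture is the one in \cite{BrKe94}, \cite{BrMa99}, \cite{BrYa01};
our task is to control it.

\subsection{the main result}

For $\pm\mu=1,2,3$ let $\pa_\mu f(x)=f(x+e_\mu)-f(x)$, with $e_{-\mu}=-e_\mu$. A product of $|\al|$ such differences is
written $\pa^\al$. Define
\begin{equation}
g=\be e^2\hs \ka_2=\frac{z}{(1-\vs z)^2}\hs \ka_3=\frac{z(1+\vs z)}{(1-\vs z)^3}
\end{equation}
and
\begin{equation}
k_0=\frac{\ka_3}{\ka_2}(t_+^2-t_-^2)\hs k_+=k_-=-\ka_3(t_+^2+t_-^2).
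\end{equation}

\begin{thm}\label{main}
Fix $\vs=\pm1$, $0<z<1$, $e>0$, and real $t_+,t_-$. For $\be>0$ sufficiently small and $a,b\in\{0,+,-\}$ the following hold.
\begin{enumerate}
\item $G^\La_{ab}(x,y)$ converges to a limit $G_{ab}(x-y)$, the same for every sequence of boxes increasing to $\bbZ^3$.
\item There are real constants $\cA_{ab}$ such that for $|\al|\le4$, as $|x|\to\infty$,
\begin{equation}\label{tail}
\pa^\al\Big(G_{ab}(x)-\frac{\cA_{ab}}{|x|^6}\Big)=\cO\big(|x|^{-6-|\al|-1/4}\big).
\end{equation}
\item As $\be\to0$
\begin{equation}\label{amp}
\cA_{ab}=\frac{\be^6}{240}\Big(\frac{e^2}{4\pi}\Big)^2\big(k_ak_b+o(1)\big).
\end{equation}
\end{enumerate}
\end{thm}

The screening laws are a direct consequence.

\begin{thm}\label{laws}
Suppose also that $|t_+|\ne|t_-|$. For $\be$ sufficiently small all the $\cA_{ab}$ are nonzero, and as $|x|\to\infty$
\begin{equation}
G_{ab}(x)\sim\frac{\cA_{ab}}{|x|^6}\hs
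G_{qb}(x)\sim\frac{30\,\cA_{0b}}{g\,|x|^8}\hs
G_{qq}(x)\sim\frac{1680\,\cA_{00}}{g^2\,|x|^{10}}.
\end{equation}
The screening is complete: $\sum_xG_{q0}(x)=-1$ and $\sum_xG_{q\pm}(x)=0$. Also the Stillinger--Lovett rule
$\sum_x|x|^2G_{qq}(x)=-6/g$ holds.
\end{thm}

\pr For any function $u$ on $\La$, expanding the Coulomb energy in (\ref{Z}) gives
\[
\log Z_\La(\la_0-g^{-1}\De_\La u,\ \la_+ +u,\ \la_- -u)=\log Z_\La(\la)-(u,\la_0)+\frac1{2g}(u,\De_\La u).
\]
Differentiate in $u$ and $\la_b$, and let $\La\uparrow\bbZ^3$. With $\de$ the unit mass at the origin we obtain
\begin{equation}
G_{qb}=g^{-1}\De G_{0b}-1_{b=0}\,\de\hs G_{qq}=g^{-2}\De^2G_{00}-g^{-1}\De\de.
\end{equation}
Now apply theorem \ref{main}, with $\De|x|^{-6}\sim30|x|^{-8}$ and $\De^2|x|^{-6}\sim1680|x|^{-10}$.
The sum rules follow on summing by parts, since $\sum_x|x|^2|G_{0b}(x)|<\infty$.
\bigskip

\re Formula (\ref{amp}) is the lattice counterpart of the low density formula of Cornu \cite{Cor97}.
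The theorems concern the static response on the lattice. We make no claim about equal time correlations or about the continuum.
\bigskip

The proof of theorem \ref{main} is arranged as follows. Section \ref{fi} represents $Z_\La$ as a Gaussian integral, and
section \ref{static} integrates out the static field. Section \ref{prelim} defines the RG transformation for the remaining field,
and section \ref{rg} estimates its linearization. In section \ref{flow} we tune the dielectric constant.
In section \ref{result} we follow the sources through the flow and finish the proof.

\section{The functional integral}\label{fi}

In this section and the next, constants $c>0$ and $\cO(1)$ may depend on $\vs,z,e,t_\pm$, but not on $\be$ or $\La$.
Throughout the paper $\be$ is small, and the sources are complex with $\sum_{a,x}|\la_a(x)|<\be^{1/3}$.

Let $\cH$ be the Hilbert space of real functions on $\bbR/\bbZ$ with mean zero and norm
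$|u|^2=\sum_{n\ne0}|n|^{4/5}|\hat u_n|^2$. By the Hausdorff--Young and H\"older inequalities $\cH$ embeds in $L^6$.
Time translations act unitarily on $\cH$ and fix no nonzero vector. The bounded symmetric operators which commute with them
are the real even Fourier multipliers, and we call this space $\cM$.

The Brownian bridge minus its mean has Fourier coefficients of variance $(2\pi n)^{-2}$. It is a Gaussian vector in $\cH$,
and its covariance $\Si_0\in\cM$ is the multiplier $|n|^{4/5}(2\pi n)^{-2}$, which is trace class.
Let $\theta:\La\to\cH$ be Gaussian with covariance $gC_\La\otimes\Si_0$, and let $\vp:\La\to\bbR$ be an independent Gaussian field
with covariance $gC_\La$.

Let $\om=(\om_0,\dots,\om_k=\om_0)$ be a closed nearest neighbor walk in $\La$ with $k\ge2$ steps, and let $\eta$ be an
antisymmetric $\cH$-valued function on bonds. Define
\begin{equation}\label{v}
\begin{split}
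v(\om,\vp,\eta)=&\sum_\pm(\be t_\pm)^k\sum_{n\ge1}\frac{\vs^{n-1}z^n}{n}\int_{0<s_1<\dots<s_k<n}ds_1\cdots ds_k\\
&\times\exp\Big(\int_0^n(\la_\pm\pm i\vp)(\om(s))\,ds\pm i\sum_{l=1}^k\eta(\om_{l-1},\om_l;s_l)\Big).
\end{split}
\end{equation}
Here $\om(s)$ is the path which makes its $l$-th step at time $s_l$. With $\Omega(u)=\sum_{n\geq1}\vs^{n-1}z^ne^{nu}/n$, put
\begin{equation}\label{I}
\cI(\eta,\la)=\int\exp\Big(i(\la_0,\vp)+\sum_{x,\pm}\Omega\big(\la_\pm(x)\pm i\vp(x)\big)+\sum_\om v(\om,\vp,\eta)\Big)
d\mu_{gC_\La}(\vp).
\end{equation}
Note that $\Omega''(0)=\ka_2$ and $\Omega'''(0)=\ka_3$.

\begin{lem}\label{rep}
$Z_\La(\la)=\bbE\,\cI(\pa\theta,\la)$. Furthermore $v(\om,\cdot)$ is a $C^5$ function of $(\vp,\eta)$, and its derivatives of order
$0,\dots,5$ with respect to the supremum norm over sites and bonds are bounded by $(\cO(1)\be)^k$.
\end{lem}

\pr Expand (\ref{Z}) in powers of the hopping term in the occupation number basis. The result is an integral over periodic
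piecewise constant histories on $[0,1]$. It converges absolutely by comparison with free bosons, since $z<1$ and $\be$ is small.
The Coulomb interaction contributes the factor
\[
\exp\Big(-\frac g2\int_0^1\big(q(s)+\la_0,C_\La(q(s)+\la_0)\big)ds\Big)
=\bbE\exp\Big(i\big(\vp,\la_0+{\textstyle\int_0^1}q(s)ds\big)+i\int(\theta(s),dq(s))\Big).
\]
This identity is Parseval's relation, because $dq$ has Fourier coefficients $2\pi in\,\hat q_n$.
For fixed $\vp,\theta$ the series now resums to the partition function of free particles, which is
\[
\prod_\pm\det(1-\vs zT_\pm)^{-\vs}=\exp\Big(\sum_{\pm,n}\frac{\vs^{n-1}z^n}{n}\,\tr T_\pm^n\Big).
\]
Here $T_\pm$ is the time ordered exponential over $[0,1]$ of the matrix with diagonal $\la_\pm\pm i\vp$ and with amplitude
$\be t_\pm e^{\pm i(\theta(y,s)-\theta(x,s))}$ for a step from $x$ to $y$. Expanding $\tr T^n_\pm$ in walks gives (\ref{I}).
This is the loop expansion of Ginibre \cite{Gin71}.

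For the bounds, take up to six directional derivatives in directions of norm at most one. A derivative in $\vp$ gives a factor at most $n$.
Derivatives in $\eta$ in directions $f_m$ give a factor at most $\prod_m\sum_lF_m(s_l)$, where
$F_m(s)=\sum_l|f_m(\om_{l-1},\om_l;s)|$ has $L^6$ norm $\cO(k)$. This majorant is symmetric in the times, so by H\"older's
inequality its integral is at most $\cO(k^{12})n^k/k!$. Finally
$\sum_n(ze^{\be^{1/3}})^nn^{k+5}k^{12}/k!\le\cO(1)^k$. The bound on the sixth derivative shows that $v$ is $C^5$.

\section{The static field}\label{static}

\subsection{polymers}

Choose an odd integer $\ell_0$ comparable to $\be^{-1/3}$, and an odd multiple $\ell$ of $\ell_0$ comparable to $\be^{-5/9}$.
The Debye length is of order $\be^{-1/2}$ and lies between them. Let $L$ be a large odd integer and $r_j=\ell L^j$.

Partition $\bbZ^3$ into cubes of side $r_j$, one of them centered at the origin. These are the $j$-blocks.
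For a set $X$, let $X^+$ be the set of sites within $\ell^\infty$ distance one of $X$. We use only the blocks which meet $\La^+$.
In local definitions we also allow $\La=\bbZ^3$.

A $j$-polymer $X$ is a finite union of $j$-blocks, and $|X|$ is their number.
Polymers $X,Y$ \emph{touch} if $X^+\cap Y\ne\emptyset$, and this relation defines connectedness.
A polymer is \emph{interior} if every block touching it lies in $\La$. It \emph{covers} a site $x$ if $x$ lies in the smallest
rectangular box containing it. There are at most $\cO(1)^n$ connected polymers of $n$ blocks which cover a given site.
An \emph{activity} is a function $K(X)$ of connected polymers. It is extended to all polymers as the product over connected
components, with $K(\emptyset)=1$.

If $\de$ is small and the sum is over sets of distinct connected polymers, then
\begin{equation}\label{cover}
\sum_{\{Y_i\}:\ \cup Y_i=X}\ \prod_i\de^{|Y_i|}\le(\cO(1)\de)^{|X|}.
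\end{equation}
Indeed for a large constant $M$ the sum is at most $(M\de)^{|X|}\prod_{Y\subset X}(1+M^{-|Y|})\le(3M\de)^{|X|}$.

\subsection{the expansion}

We now integrate out $\vp$. The sum over the wells of the periodic potential is that of Brydges \cite{Bry78}.
To decouple the blocks we use a change of variables of finite range.

\begin{thm}\label{debye}
There are $c>0$ and an activity $K_D$ on $0$-polymers such that
\begin{equation}
\cI(\eta,\la)=\mathrm{const}\sum_XK_D(X,\eta,\la)
\end{equation}
with a constant independent of $\eta,\la$. The derivatives of $K_D(X)$ in $\eta$ of order $0,\dots,5$ are bounded by
$\ep^{|X|}$, where $\ep=\be^c$. Furthermore, for connected $X$:
\begin{enumerate}
\item $K_D(X)$ depends on $\eta$ only on bonds meeting $X$ and $\La$, and is invariant under time translations.
\item It is analytic in $\la$, and depends on $\la(x)$ only if $X$ covers $x$. For real $\la$ we have
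$\overline{K_D(X,\eta)}=K_D(X,-\eta)$.
\item For interior $X$ it is independent of $\La$, and so defines an activity on $\bbZ^3$. At $\la=0$ this activity is invariant
under the lattice symmetries which preserve the blocks.
\end{enumerate}
\end{thm}

\pr (1.) \emph{The hopping terms.} Let $v(Y)$ be the sum of $v(\om)$ over the walks which visit exactly the blocks of $Y$.
Such a walk has at least $\max(2,|Y|)$ steps. In the submultiplicative norm $\sum_{n\le5}\frac1{n!}\sup\|\pa_\eta^n\,\cdot\,\|$,
lemma \ref{rep} gives
\[
\|v(Y)\|\le|Y|\,\ell^3(\cO(1)\be)^{\max(2,|Y|)}\le(\cO(1)\be^{1/6})^{|Y|}.
\]
Write $e^{v(Y)}=1+(e^{v(Y)}-1)$, expand the product over $Y$, and group the terms by the union of the chosen $Y$. By (\ref{cover})
\begin{equation}\label{M}
\exp\Big(\sum_\om v(\om)\Big)=\sum_{X_1}M(X_1,\vp,\eta)\hs\|M(X_1)\|\le(\cO(1)\be^{1/6})^{|X_1|},
\end{equation}
and $M$ factors over components. Each $v(Y)$ is invariant under time translations, since it is an integral over periodic paths.
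Each $v(\om)$ is unchanged if a constant in $2\pi\bbZ$ is added to $\vp$ along $\om$.
\medskip

\noindent(2.) \emph{The wells.} Put $\ka=2\ka_2$. At $\la=0$ the weight of a site in (\ref{I}) is proportional to
\begin{equation}
w(\vp)=\big(1+\vs\ka(1-\cos\vp)\big)^{-\vs}>0.
\end{equation}
Let $\cU(s)=\log w(s)+\ka s^2/2$, and let $d(s)$ be the distance from $s$ to $2\pi\bbZ$. Then
\begin{equation}\label{U}
|\cU'(s)|\le\cO(1)\min(|s|,|s|^3)\hs\cU(s)\le\frac\ka2s^2-c\,d(s)^2.
\end{equation}
Divide the blocks into cells $\square$ of side $\ell_0$, and write $f_\square$ for the average of $f$ over a cell.
Extend $\vp$ by zero outside $\La$. There is a unique decomposition $\vp=\chi+2\pi h$ with the following properties.
The function $h$ is integer valued, constant on cells, and zero on the cells not contained in $\La$. On the cells contained in $\La$
we have the constraint $-\pi\le\chi_\square<\pi$.
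The Gaussian part of the weight is then $e^{-\cS}$, where
\begin{equation}
\cS(\chi,h)=\frac1{2g}\|\pa(\chi+2\pi h)\|^2+\frac\ka2\|\chi\|^2
\end{equation}
and the norms are $\ell^2$ norms over unoriented bonds and over sites.

For adjacent cells we have $2\pi|h_\square-h_{\square'}|\le|\vp_\square-\vp_{\square'}|+|\chi_\square|+|\chi_{\square'}|$.
Also $\ell_0^3(\vp_\square-\vp_{\square'})^2\le\cO(\ell_0^2)\sum_{\square\cup\square'}(\pa\vp)^2$ and $\ell_0^2\le1/g$.
Summing over pairs of cells gives, for every $\chi$ whether or not it obeys the constraints,
\begin{equation}\label{peierls}
\cS(\chi,h)\ge c\,\ell_0\|\pa h\|^2.
\end{equation}

\noindent(3.) \emph{The change of variables.} The function $(u+g\ka)^{-1/2}$ is analytic and $\cO(\be^{-1/2})$ in the Bernstein
ellipse of parameter $1+c\be^{1/2}$ around $[0,12]$. Truncate its Chebyshev series at degree $\ell/20$ and evaluate at
$u=-\De_\La$. Since $\be^{1/2}\ell\ge c\be^{-1/18}$, we obtain a matrix $P$ of range $\ell/20$ with
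\begin{equation}
P^2(-\De_\La+g\ka)=1+\cR\hs\|\cR\|\le\be^{10}.
\end{equation}
The matrix $\cR$ has range $\ell/10+1$. Substitute
\begin{equation}
\chi=\sqrt g\,P(\xi-\xi_h)\hs\xi_h=2\pi g^{-1/2}P(-\De_\La)h.
\end{equation}
Then
\begin{equation}\label{S}
\cS=\frac12\|\xi\|^2+\cE(h)+\frac12\big(\xi-\xi_h,\cR(\xi-\xi_h)\big)\hs
\cE(h)=\frac{2\pi^2}g\|\pa h\|^2-\frac12\|\xi_h\|^2.
\end{equation}
We have $\|\xi_h\|^2\le\cO(g^{-1})\|\pa h\|^2$. Taking $\xi=0$ in (\ref{peierls}) and (\ref{S}) therefore yields
\begin{equation}\label{Eh}
\cE(h)\ge c\,\ell_0\|\pa h\|^2\hs\|\xi_h\|^2\le\cO(g^{-1})\cE(h).
\end{equation}

Let $\bbE$ be the expectation for independent standard normal variables $\xi(x)$. For a block $B$, let $u_B$ be the indicator of the
constraints on the cells of $B$, multiplied by
\[
\exp\Big(\sum_{x\in B}\cU(\chi(x))-\frac12\big(1_B(\xi-\xi_h),\cR(\xi-\xi_h)\big)
+\sum_{x\in B}\Big[i\la_0\chi+\sum_\pm\big(\Omega(\la_\pm\pm i\chi)-\Omega(\pm i\chi)\big)\Big](x)\Big).
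\]
Then $\cI$ is a constant times $\sum_he^{-\cE(h)+2\pi i(\la_0,h)}\,\bbE[\prod_Bu_B\sum_{X_1}M(X_1)]$.
Let $X_h$ be the union of the blocks containing an end of a bond with $\pa h\ne0$. Expanding $u_B=1+(u_B-1)$ gives the
representation, with
\begin{equation}\label{KD}
K_D(X)=\sum_{h,X_1,X_2:\ X_h\cup X_1\cup X_2=X}e^{-\cE(h)+2\pi i(\la_0,h)}\,\bbE\Big[M(X_1)\prod_{B\subset X_2}(u_B-1)\Big].
\end{equation}

We check that this factors. The restriction of $\pa h$ to a component of $X$ is curl free, because a plaquette meets at most one component.
So it is the gradient of a function $h_i$ which vanishes outside the smallest box containing that component. The cells not contained
in $\La$ form a connected set, so $h_i$ vanishes on them. Thus the sum over $h$ is a sum over independent $h_i$.
By the finite range of $P$ we have $\cE(h)=\sum_i\cE(h_i)$. The factors $M$ and $u_B$ of the $i$-th component depend only on $h_i$
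and on the variables $\xi(x)$ within distance $\ell/4$ of it. Different components are more than $\ell$ apart, so the expectation factors.

The three listed properties can be read from (\ref{KD}). For the complex conjugate use $(\xi,h)\to(-\xi,-h)$. It remains to prove the bound.
\medskip

\noindent(4.) \emph{Stability.} We claim that there is $p>1$, independent of $\be$, with
\begin{equation}\label{stab}
\bbE\prod_{B\subset X_2}\max(|u_B|,1)^p\le e^{|X_2|+\cE(h)}.
\end{equation}
We use the following inequality of Bobkov and G\"otze \cite{BoGo99}, the dual form of Talagrand's Gaussian transport inequality:
\begin{equation}\label{BG}
\textrm{if }\ F(\xi+\xi')\le F_*(\xi)+\tfrac12\|\xi'\|^2\ \textrm{ for all }\xi,\xi',\ \textrm{ then }\ \bbE e^F\le e^{\bbE F_*}.
\end{equation}
At the point $\xi+\xi'$ we have $\chi=\psi+\chi'$, with $\psi=\sqrt gP\xi$ and $\chi'=\sqrt gP(\xi'-\xi_h)$.
Let $\cS_\square$ be the part of $\cS(\chi',h)$ coming from sites and bonds inside $\square$.

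Suppose the constraint holds on $\square$. Considering the cases $|\psi_\square|\le\pi/2$ and $|\psi_\square|>\pi/2$ we get
$(\chi'_\square)^2\le9\,d(\chi'_\square)^2+\cO(1)(\psi_\square)^4$. The Poincar\'e inequality and $\ell_0^2\le1/g$ then give
\[
\sum_\square\chi'^2\le\cO(1)\sum_\square\big(d(\chi')^2+g^{-1}(\pa\chi')^2+\psi^4\big).
\]
This also holds for a cell not contained in $\La$, since there $\chi'$ vanishes on a face. With the second bound in (\ref{U}) it shows that
$\sum_\square\cU(\chi')\le(1-2c_1)\cS_\square+\cO(1)\sum_\square\psi^4$ for some $0<c_1<1/2$. The first bound in (\ref{U}) gives
$\cU(\chi'+\psi)\le\cU(\chi')+\de\chi'^2+\cO_\de(1)\psi^4$ for any $\de>0$. Hence
\begin{equation}
\sum_\square\cU(\chi)\le(1-c_1)\cS_\square+\cO(1)\sum_\square\psi^4.
\end{equation}

By (\ref{S}) and (\ref{Eh}) we have $\sum_\square\cS_\square\le(1+o(1))(\frac12\|\xi'\|^2+\cE(h))$. Let $\tilde X_2$ be the
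$\ell/4$-neighborhood of $X_2$. The terms containing $\cR$, summed over $B\subset X_2$, are at most
$\cO(\be^{10})(\sum_{\tilde X_2}\xi^2+\|\xi'\|^2+\|\xi_h\|^2)$. The source terms are at most
$\cO(\be^{1/3})(1+\sum_{X_2}\psi^4+\|\chi'\|^2)$. So with $p=(1-c_1/2)^{-1}$ the hypothesis of (\ref{BG}) holds for
$F=p\sum_{B\subset X_2}\log^+|u_B|$ and
\[
F_*=\cO(1)\Big(\sum_{X_2}\psi^4+\be^{10}\sum_{\tilde X_2}\xi^2+\be^{1/3}|X_2|\Big).
\]
In three dimensions $\bbE\psi(x)^2\le2gC_\La(x,x)=\cO(\be)$. Since $\ell^3\be^2=\cO(\be^{1/3})$ we get
$\bbE F_*\le\cO(\be^{1/3})|X_2|$, which proves (\ref{stab}).
\medskip

\noindent(5.) \emph{Small factors.} If $B$ does not touch $X_h$, then $\xi_h=0$ near $B$ and $\chi=\psi$ on $B$.
A constraint can fail only if $\sum_B\psi^4\ge1$. Since $|\cU(s)|\le\cO(s^4)$, it follows that
$\bbE\min(|u_B-1|,1)\le\cO(\be^{1/3})$. There are at least $(|X_2|-27|X_h|)/8$ such blocks in $X_2$ which do not touch each other,
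and their variables are independent. Now use $|u-1|\le2\min(|u-1|,1)\max(|u|,1)$, H\"older's inequality, and (\ref{stab}):
\begin{equation}
\bbE\prod_{B\subset X_2}|u_B-1|\le\cO(1)^{|X_2|}\,\be^{c(|X_2|-27|X_h|)}\,e^{\cE(h)/p}.
\end{equation}
Also $|(\la_0,h)|\le\be^{1/3}\|\pa h\|^2$, because $h$ is integer valued. So a factor $e^{-c\,\cE(h)}$ is left over in (\ref{KD}).
By (\ref{Eh}) a jump $n$ between two cells costs $c\,\ell_0^3n^2\ge cn^2/\be$, and there are at least $|X_h|/2$ nonzero jumps.
Summing over the jumps on the at most $6\ell^3|X_0|$ faces gives $\sum_{h:X_h=X_0}e^{-c\,\cE(h)}\le e^{-c|X_0|/\be}$, with a smaller $c$ on the right.
We combine these bounds with (\ref{M}) and sum over the $7^{|X|}$ triples $X_0,X_1,X_2$ with union $X$. This gives the bound $\be^{c|X|}$
and finishes the proof.

\section{Preliminaries}\label{prelim}

From now on $L$ is sufficiently large, a parameter $A$ is sufficiently large depending on $L$, and $\be$ is sufficiently small depending
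on both. In sections \ref{prelim} and \ref{rg}, $\cO(1)$ is an absolute constant. Constants $\cO_A(1)$ may depend on $L,A$ and the
parameters of the model. None of them depend on $\be$, $j$, or $\La$.

\subsection{multiscale decomposition}

We work with a rescaled field $\phi$ of covariance $C_\La\otimes\Si$, where
\begin{equation}
\Si=g\ell^{-3}\Si_0\hs\tr\Si=\cO_A(\be^{8/3}).
\end{equation}
We need a finite range decomposition \cite{BGM04}. As in \cite{Bau13} we build it from polynomials in the Laplacian.
Write $u=12\sin^2\vartheta$ with $0\le\vartheta\le\pi/2$, let $n_j=L^j\lfloor\ell/40\rfloor$, and define for $j\ge0$
\begin{equation}
f_{-1}=1\hs f_j(u)=\Big(\frac{\sin n_j\vartheta}{n_j\sin\vartheta}\Big)^{20}\hs\Ga_j(u)=\frac{f_{j-1}(u)-f_j(u)}u.
\end{equation}
These are polynomials in $u$ of degree at most $r_j/4$. The ratio $\sin(Ls)/(L\sin s)$ is an average of $\cos ks$ with $|k|<L$.
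It follows that
\begin{equation}\label{Gj}
0\le\Ga_0(u)\le u^{-1}\hs0\le\Ga_j(u)\le\cO_A(1)\,r_j^2(1+r_j^2u)^{-10}\quad(j\ge1).
\end{equation}
Let $\zeta_j$ be independent Gaussian fields with covariances $\Ga_j(-\De_\La)\otimes\Si$. The $j$-th covariance has range $r_j/4$,
and in a finite box $\sum_j\Ga_j(-\De_\La)=C_\La$.

In a finite box we extend $\zeta_j$ to $\bbZ^3$ by odd reflection in the walls, that is, by its sine series. Then for all $x$
\begin{equation}\label{var}
\bbE|\pa_\mu\zeta_0(x)|^2\le\cO(1)\,\tr\Si\hs
\bbE|\pa^\al\zeta_j(x)|^2\le\cO_A(1)\,r_j^{-1-2|\al|}\,\tr\Si\quad(j\ge1,\ |\al|\le7).
\end{equation}
Indeed by (\ref{Gj}) the second quantity is at most $\cO_A(1)r_j^{2-2|\al|}\tr\Si$ times a Riemann sum of $(1+r_j^2|p|^2)^{-3}$
over momenta with positive components, and this sum is bounded by the integral. The first bound and the case $\La=\bbZ^3$ are similar.

\subsection{norms}

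For a $j$-polymer $X$ and $\phi:\bbZ^3\to\cH$ define
\begin{equation}
\|\phi\|_{j,X}=\max_{1\le|\al|\le4}\ \max_{x\in X^+}\ r_j^{1/2+|\al|}\,|\pa^\al\phi(x)|.
\end{equation}
If $X$ is contained in a $(j+1)$-polymer $U$, then
\begin{equation}\label{scale}
\|\phi\|_{j,X}\le L^{-3/2}\|\phi\|_{j+1,U}.
\end{equation}
The large field regulator is $e^{W_j}$, of the type used in \cite{BrYa90}, \cite{Bry09}. Let $\pa X$ be the set of bonds with exactly one end in $X$,
let $D(X,\phi)=\frac12\sum_{x\in X}\sum_{\pm\mu}|\pa_\mu\phi(x)|^2$, and put
\begin{equation}\label{W}
W_j(X,\phi)=D(X,\phi)+c_*r_j\sum_{\pa X}|\pa\phi|^2
+\sum_{B\subset X}\ \max_{2\le|\al|\le4}\ \max_{B^+}\ r_j^{1+2|\al|}|\pa^\al\phi|^2.
\end{equation}
This is the square of a seminorm, and it is additive over components.

\begin{lem}\label{reg}
For a small absolute constant $c_*>0$ the following hold.
\begin{enumerate}
\item $W_j(X,\phi)$ increases with $X$. Also $\|\phi\|^2_{j,X}\le\cO(1)W_j(X,\phi)$ and $W_j(X,\phi)\le\cO(1)|X|\,\|\phi\|^2_{j,X}$.
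\item For a $(j+1)$-polymer $U$ there is a function $N(U)\ge0$ of $\zeta=\zeta_{j+1}$ such that
\begin{equation}
W_j(U,\phi+\zeta)\le W_{j+1}(U,\phi)+N(U),\qquad\bbE e^{2N(U)}\le2^{|U|},\qquad\bbE N(U)^2\le\cO_A(1)(|U|\,\tr\Si)^2.
\end{equation}
\item $\bbE e^{D(X,\zeta_0)}\le2^{|X|}$ for a $0$-polymer $X$.
\end{enumerate}
\end{lem}

\pr (1.) Compare $\pa_\mu\phi(x)$ with its value at the point of $B$ where it is smallest. This shows that $\|\phi\|_{j,B}^2$ is at most
$\cO(1)$ times the contribution of $B$ to the first and third terms of (\ref{W}). The two inequalities follow.
When a block $B$ is added to $X$, the second term loses at most $6c_*\|\phi\|^2_{j,B}$. For small $c_*$ this is less than the other terms gain.

(2.) Summation by parts writes the cross term in $D(U,\phi+\zeta)$ as
\[
-2\sum_{x\in U}\langle\zeta(x),\De\phi(x)\rangle
+\sum_{x\in U,\,y\notin U,\,|x-y|=1}\langle\phi(y)-\phi(x),\zeta(x)+\zeta(y)\rangle.
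\]
By the Schwarz inequality, $W_j(U,\phi+\zeta)$ is therefore at most $D(U,\phi)$, plus three times the last two terms of $W_j(U,\phi)$, plus
\begin{equation}\label{N}
\cO_A(1)\sum_{B'\subset U}\ \max_{0\le|\al|\le4}\ \max_{B'^+}\ r_{j+1}^{1+2|\al|}|\pa^\al\zeta|^2.
\end{equation}
Here $B'$ runs over $(j+1)$-blocks. The last two terms of $W_j(U,\phi)$ are at most $L^{-1}$ times those of $W_{j+1}(U,\phi)$, which absorbs the factor three.

On a block of side $r$ we have the Sobolev inequality $\max_{B^+}|f|^2\le\cO(1)\sum_{|\al|\le3}r^{2|\al|-3}\sum_{B^+}|\pa^\al f|^2$.
It bounds (\ref{N}) by $N(U)=\sum_{B'}N(B')$, where $N(B')$ is a nonnegative quadratic form in $\zeta$. By (\ref{var}) its mean is $\cO_A(1)\tr\Si$.
A nonnegative Gaussian quadratic form $N$ satisfies $\bbE N^2\le3(\bbE N)^2$, and $\bbE e^N\le e^{2\bbE N}$ if $\bbE N\le1/4$.

The variables $N(B')$ of blocks more than ten blocks apart are independent. This remains true for the reflected field, since folding $\bbZ^3$
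onto $\La^+$ does not increase distances and fixes a point of each block. Split the blocks into $\cO(1)$ classes of independent ones and apply
H\"older's inequality. This gives the exponential bound.

(3.) The same argument applies, since $\bbE D(B,\zeta_0)\le\cO(\ell^3)\tr\Si=\cO_A(\be)$.
\bigskip

A \emph{functional on $X$} is a complex $C^4$ function $F(\phi)$ which is invariant under time translations and depends only on $\pa\phi$ on
bonds meeting $X$. Let $F_n(\phi)$ be its $n$-th derivative, normed as a multilinear form with respect to $\|\cdot\|_{j,X}$.
Averaging over time translations shows that
\begin{equation}\label{nolin}
F_1(0)=0.
\end{equation}
For functionals and for activities we define
\begin{equation}
\|F\|_{j,X}=\sup_\phi e^{-W_j(X,\phi)}\sum_{n=0}^4\frac1{n!}\|F_n(\phi)\|\hs
\|K\|_j=\sup_{X\ \mathrm{connected}}A^{|X|}\|K(X)\|_{j,X}.
\end{equation}
The first norm does not increase when $X$ is enlarged. It is submultiplicative for polymers which do not touch.
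Let $\cK_j$ be the Banach space of activities with $\|K\|_j<\infty$ and $K(X,0)=0$ which depend only on bonds meeting $\La$.
We drop subscripts on norms when they are clear.

\subsection{RG transformation}

For a $j$-polymer $X$ let $\bar X$ be the smallest $(j+1)$-polymer containing it. A connected polymer is \emph{small} if $|X|<32$,
and \emph{large} otherwise. A connected $X$ is traversed by a walk of at most $2|X|$ touching blocks, and $L$ consecutive blocks of the walk
meet at most eight $(j+1)$-blocks. Hence $|\bar X|\le8+|X|/4$, and so
\begin{equation}\label{geom}
|X|\ge2|\bar X|-32\ \textrm{ for connected }X\hs|X|\ge2|\bar X|\ \textrm{ for large }X.
\end{equation}

The transformation has two parts. First we integrate and pass to the larger blocks:
\begin{equation}
K^\#(U,\phi)=\sum_{X:\,\bar X=U}\bbE K(X,\phi+\zeta_{j+1}).
\end{equation}
This factors over the components of $U$ by the finite range property. Suppose $\|K\|_j\le A^{-32}$. By (\ref{geom}) each term has
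$\|K(X)\|\le A^{-2|U|}$, and there are at most $2^{L^3|U|}$ terms. So lemma \ref{reg} gives
\begin{equation}\label{sharp}
\|K^\#(U)\|_{j+1,U}\le\big(2^{L^3+1}A^{-2}\big)^{|U|}\le A^{-3|U|/2}.
\end{equation}
Second we remove the values at $\phi=0$.

\begin{lem}\label{extract}
Let $H$ be an activity with $\|H(X)\|\le A^{-3|X|/2}$. There are an activity $H'$ with $H'(X,0)=0$ and numbers $E(X)$, for connected $X$,
such that in a finite box
\begin{equation}
\sum_XH(X,\phi)=\exp\Big(\sum_YE(Y)\Big)\sum_XH'(X,\phi).
\end{equation}
Both $\|H'(X)\|$ and $|E(X)|$ are at most $A^{-5|X|/4}$. They are analytic functions of the $H(Y)$ with $Y\subset X$.
The linearization of $H'$ at $H=0$ is $H(X,\phi)-H(X,0)$.
\end{lem}

\pr On connected polymers write $H=H^0+\tilde H$ with $H^0(X)=H(X,0)$. By the convergence theorem for the cluster expansion \cite{KoPr86},
for $A$ large and every polymer $Z$ we have $\sum_{X\subset Z}H^0(X)=\exp\sum_{Y\subset Z}E(Y)$. Here $E(Y)$ is the sum over clusters with
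union $Y$. It is analytic, and $|E(Y)|\le(\cO(1)A^{-3/2})^{|Y|}$. Expand each component of $H(X)$ and sum the factors $H^0$ first. This gives
\[
\sum_XH(X)=\exp\Big(\sum_YE(Y)\Big)\sum_X\tilde H(X)\prod_{Y\ \mathrm{touching}\ X}e^{-E(Y)}.
\]
So the identity holds with
\begin{equation}\label{H'}
H'(Z)=\sum_{X\cup Y_1\cup\dots\cup Y_n=Z}\tilde H(X)\prod_i\big(e^{-E(Y_i)}-1\big),
\end{equation}
where $\{Y_i\}$ is a possibly empty set of distinct connected polymers touching $X$. This factors over components, and it vanishes at $\phi=0$
for $Z\neq\emptyset$. By (\ref{cover}) its norm is at most $(\cO(1)A^{-3/2})^{|Z|}$. The only term of first order is $\tilde H(Z)$.
\bigskip

Apply the lemma to $H=K^\#$, and call the results $T(K)$ and $E(Y;K)$. We have proved:

\begin{thm}\label{step}
The maps $T:\cK_j\to\cK_{j+1}$ and $E$ are analytic on $\|K\|_j<A^{-32}$ and vanish at $K=0$. Both $\|T(K)(U)\|$ and $|E(U;K)|$ are at most
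$A^{-5|U|/4}$, and they depend only on the $K(X)$ with $X\subset U$. In a finite box
\begin{equation}\label{RG}
\bbE\sum_XK(X,\phi+\zeta_{j+1})=\exp\Big(\sum_YE(Y;K)\Big)\sum_UT(K)(U,\phi).
\end{equation}
The linearization $\cL=T'(0)$ is
\begin{equation}
(\cL K)(U)=\sum_{X\ \mathrm{connected},\ \bar X=U}\cL(K(X))\hs(\cL F)(\phi)=\bbE\big[F(\phi+\zeta_{j+1})-F(\zeta_{j+1})\big].
\end{equation}
\end{thm}

By Cauchy bounds, $\|T'(K)-\cL\|\le\cO_A(1)\|K\|_j$ on the ball of half the radius.

\section{Analysis of the RG transformation}\label{rg}

\subsection{small sets}

For a functional $F$ let $\ga(F)$ be the restriction of $F_2(0)$ to linear functions on $\bbZ^3$. We regard it as a bilinear form on the
space $\cH^3$ of slopes. Conversely, for such a form $\ga$ let
\[
Q_x(\ga)=\tfrac12\ga(\pa\phi(x),\pa\phi(x))\hs\pa\phi=(\pa_1\phi,\pa_2\phi,\pa_3\phi).
\]
Then for $x\in X$
\begin{equation}\label{gQ}
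\ga(Q_x(\ga))=\ga\hs\|\ga(F)\|\le2r_j^3\|F\|_{j,X}\hs\|Q_x(\ga)\|_{j,X}\le\cO(1)r_j^{-3}\|\ga\|.
\end{equation}

\begin{lem}\label{taylor}
Let $X$ be a connected $j$-polymer contained in a cube of side $65r_j$. Let $U=\bar X$, let $x\in X$, and let $\|F\|_{j,X}\le1$.
Then in the norm $\|\cdot\|_{j+1,U}$
\begin{align}
\cL F&=\tfrac12F_2(0;\phi,\phi)+\tfrac16F_3(0;\phi,\phi,\phi)+\cO(L^{-6}),\label{t1}\\
\cL F&=Q_x(\ga(F))+\cO(L^{-4})=\cO(L^{-3}).\label{t2}
\end{align}
\end{lem}

\pr Let $F^\#(\phi)=\bbE F(\phi+\zeta)$. By lemma \ref{reg} and (\ref{scale})
\[
W_j(X,\phi+\zeta)\le2W_j(X,\phi)+2W_j(X,\zeta)\le\tfrac12W_{j+1}(U,\phi)+2N(U).
\]
Since $|U|\le8$, it follows that $F^\#_4(\phi)$ has norm at most $\cO(L^{-6})e^{W_{j+1}(U,\phi)/2}$ on scale $j+1$.
Powers of $\|\phi\|_{j+1,U}$ are dominated by the other half of the regulator. So $F^\#$ differs from its third order Taylor polynomial by $\cO(L^{-6})$.
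The linear term vanishes by (\ref{nolin}). For $n=2,3$ we have
$\|F^\#_n(0)-F_n(0)\|\le\cO(1)\bbE[N(U)^{1/2}e^{N(U)}]\le L^{-6}$, because $\be$ is small. This proves (\ref{t1}).

The cubic term is $\cO(L^{-9/2})$ by (\ref{scale}). If $\|f\|_{j+1,U}\le1$ and $p$ is the linear function with slope $\pa f(x)$, then summing second
differences along paths in $X^+$ gives $\|f-p\|_{j,X}\le\cO(L^{-5/2})$. Since $f$ and $p$ have norm $\cO(L^{-3/2})$, replacing both arguments
of $F_2(0)$ by their linear parts costs $\cO(L^{-4})$. With (\ref{gQ}) this proves (\ref{t2}).

\subsection{contraction}

An activity on $\bbZ^3$ is \emph{symmetric} if it is invariant under the lattice symmetries preserving the blocks and satisfies
$\overline{K(X,\phi)}=K(X,-\phi)$. The map $T$ preserves this property. For symmetric $K$ the form
\begin{equation}
\hat\si(K)=r_j^{-3}\sum_{X\ \mathrm{connected},\ X\supset B}|X|^{-1}\ga(K(X))
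\end{equation}
is real, independent of the block $B$, and invariant under the cubic group and time translations. So it is of the form
$\sum_\mu\langle u_\mu,\si u'_\mu\rangle$ with $\si\in\cM$, and we identify it with $\si$.

For $\si\in\cM$ let $V(\si)$ be the activity which vanishes on connected polymers other than single blocks, and is given on these by
\begin{equation}\label{V}
V(\si,B,\phi)=\frac14\sum_{x\in B}\sum_{\pm\mu}\langle\pa_\mu\phi(x),\si\pa_\mu\phi(x)\rangle.
\end{equation}
In a finite box only the bonds meeting $\La$ are kept. On $\bbZ^3$ we have at every scale
\begin{equation}\label{sV}
\hat\si(V(\si))=\si,\qquad\cL V(\si)=V(\si),\qquad\|V(\si)\|\le\cO(A)\|\si\|,\qquad\|\hat\si(K)\|\le\cO(A^{-1})\|K\|.
\end{equation}

\begin{lem}\label{contract}
For $K\in\cK_j$ we have $\|\cL K\|\le\cO(1)\|K\|$. The factor $\cO(1)$ improves to
\begin{enumerate}
\item $\cO(L^{-1})$ if $K$ vanishes on interior polymers;
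\item $\cO(L^{-3})$ if $K$ is supported on polymers which cover one of two given sites;
\item $\cO(L^{-1})$ if $K$ is symmetric and $\hat\si(K)=0$.
\end{enumerate}
\end{lem}

\re The first statement is the boundary estimate of \cite{Dim09}. The proof of the third applies the same counting to the faces of the blocks.
\bigskip

\pr Let $\|K\|=1$. By (\ref{geom}) and lemma \ref{reg} the large sets contribute at most $2(2^{L^3+1}A^{-2})^{|U|}$ to $\|(\cL K)(U)\|$.
Hence they contribute at most $L^{-6}$ to $\|\cL K\|$. By (\ref{t2}) each small set contributes $\cO(L^{-3})$ to $A^{|U|}\|(\cL K)(U)\|$.
There are $\cO(L^3)$ small sets with $\bar X=U$. Of these $\cO(L^2)$ are not interior, and $\cO(1)$ cover a given site. This proves all but the last statement.

For the last statement, if $|U|\ge2$ then $X$ must cross a face of a $(j+1)$-block, and there are only $\cO(L^2)$ such small sets.
Now let $U$ be one block. Average (\ref{t2}) over $x\in X$. Up to an error $\cO(L^{-1}A^{-1})$, the small sets contribute
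\[
\sum_{B\subset U}\sum_{x\in B}Q_x(\ga_B)\hs\ga_B=r_j^{-3}\sum_{X\ \mathrm{small},\ B\subset X\subset U}|X|^{-1}\ga(K(X)).
\]
The term of the block $B$ has norm $\cO(L^{-3})\|\ga_B\|$. If $B$ is at least $32$ blocks inside $U$, then $\ga_B$ differs from $\hat\si(K)=0$ only
by large sets, so $\|\ga_B\|\le\cO(A^{-32})$. For the other $\cO(L^2)$ blocks $\|\ga_B\|\le\cO(A^{-1})$. The total is $\cO(L^{-1}A^{-1})$, as required.

\subsection{activities at a point}

Here $\La=\bbZ^3$. We say that $J\in\cK_j$ is \emph{located at $x$} if it is supported on polymers covering $x$. Let $B$ be the $j$-block containing $x$.
We regard $Q_x(\ga)$ as an activity supported on $B$, so that $\cL Q_x(\ga)=Q_x(\ga)$. With sums over connected polymers, define
\begin{equation}
\ga(J)=\sum_X\ga(J(X))\hs[J]=\max_{n=2,3}\ \sup\Big|\sum_XJ_n(X,0;p_1,\dots,p_n)\Big|.
\end{equation}
The supremum is over $\cH$-valued polynomials of degree at most three with $\|p_i\|_{j,B}\le1$. Such a polynomial has
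$\|p\|_{j,X}\le\cO(|X|^2)$ when $X$ covers $x$. Thus $[J]\le\cO(1)\|J\|$, and also $\|\ga(J)\|\le\cO(A^{-1})r_j^3\|J\|$.

A site $x$ is \emph{good} if for every $j\ge0$ the $j$-block containing $x$ is separated from the complement of its $(j+1)$-block by at least $35$
$j$-blocks. The origin is good.

\begin{lem}\label{point}
Let $J$ be located at a good site $x$.
\begin{enumerate}
\item If $\ga(J)=0$ then $\|\cL J\|\le\cO(L^{-4})\|J\|$.
\item $\|\cL J\|\le\cO(L^{-6})\|J\|+\cO(A)[J]$.
\item If $\|K\|_j\le A^{-32}/2$ then $\|\ga(T'(K)J)-\ga(J)\|\le\cO_A(1)\,r_j^3\,\|J\|\,\tr\Si$.
\end{enumerate}
\end{lem}

\pr Let $\|J\|=1$. As before the large sets contribute at most $L^{-6}$ to $\|\cL J\|$. They contribute $\cO(A^{-32})$ to $[J]$ and to $r_j^{-3}\ga(J)$.
The sum $F$ of the $J(X)$ over small sets is a functional of norm $\cO(A^{-1})$ on the cube $X_0$ of side $65r_j$ centered at $B$. Since $x$ is good,
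$X_0$ lies in a single $(j+1)$-block $U$. The first statement now follows from (\ref{t2}).

For the second we use (\ref{t1}). Given $\|f\|_{j+1,U}\le1$, let $p$ be the cubic polynomial with the same forward differences as $f$ at $x$ up to order three.
Summing fourth differences gives $\|f-p\|_{j,X_0}\le\cO(L^{-9/2})$. Each other argument has norm $\cO(L^{-3/2})$. So replacing all the arguments of $F_2(0)$ and
$F_3(0)$ by polynomials costs $\cO(L^{-6})\|F\|$. What remains is at most $\cO(1)([J]+A^{-32})$.

For the third, let $\|K\|<A^{-32}$, let $X$ be any polymer with $\bar X=U$, and let $n=0$ or $2$. Expand to second order in $\zeta$.
The first order term has mean zero, so by lemma \ref{reg}
\[
\|\bbE K_n(X,\zeta)-K_n(X,0)\|\le\cO(1)\,\bbE[N(U)e^{N(U)}]\,\|K(X)\|\le\cO_A(1)\,4^{|U|}\,\|K(X)\|\,\tr\Si.
\]
We have $K(X,0)=0$, and $K_2(X,0)=0$ unless $X$ is connected. Sum over $X$ as in (\ref{sharp}). We find that
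$K^\#(U,0)$ and $r_j^{-3}\big(\ga(K^\#(U))-\sum_{\bar X=U}\ga(K(X))\big)$ are both at most $\cO_A(1)A^{-3|U|/2}\tr\Si$.

The bound on (\ref{H'}) therefore still holds if $H^0$ is multiplied by a complex number of modulus up to $(\cO_A(1)\tr\Si)^{-1}$, with $\tilde H$ fixed.
For $H^0=0$ we have $H'=\tilde H$. By the Schwarz lemma
\[
\Big\|\ga(T(K)(U))-\sum_{\bar X=U}\ga(K(X))\Big\|\le\cO_A(1)\,r_j^3A^{-|U|}\,\tr\Si.
\]
The expression in the norm is analytic in $K$. Its derivative in the direction $J$ vanishes unless $U$ covers $x$.
Estimate this derivative by a Cauchy bound and sum over $U$.

\section{The stable manifold}\label{flow}

\subsection{the initial density}

As in \cite{Dim09} we introduce a dielectric constant and move it into the interaction by scaling the field. Here it depends on the frequency.
For small $\si\in\cM$ let $S=(1+\Si\si)^{1/2}$ and define
\begin{equation}
\cZ(\phi,\la)=\exp\Big(-\sum_BV(\si,B,\phi)\Big)\,\cI\big(\ell^{3/2}S\,\pa\phi,\la\big).
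\end{equation}
The first factor changes the covariance $C_\La\otimes\Si$ into $C_\La\otimes\Si S^{-2}$, and then $\ell^{3/2}S\phi$ has the law of $\theta$. Put
\begin{equation}\label{Zj}
\cZ_j(\phi,\la)=\bbE\,\cZ(\phi+\zeta_0+\dots+\zeta_j,\la).
\end{equation}
In a finite box $\cI$ is bounded and continuous. By lemma \ref{rep} and dominated convergence, for every small $\si$,
\begin{equation}\label{limit}
\frac{Z_\La(\la)}{Z_\La(0)}=\lim_{j\to\infty}\frac{\cZ_j(0,\la)}{\cZ_j(0,0)}.
\end{equation}

Let $\tilde K(X,\phi)=K_D(X,\ell^{3/2}S\pa\phi,\la)$. By theorem \ref{debye} we have $\cZ_0=\mathrm{const}\sum_XH(X)$, where
\begin{equation}\label{H0}
H(X,\phi)=\sum_{X_1\cup X_2=X}\bbE\Big[\tilde K(X_1)\prod_{B\subset X_2}\big(e^{-V(\si,B)}-1\big)\Big](\phi+\zeta_0).
\end{equation}
This factors over components, since $\zeta_0$ has range $\ell/4$.

\begin{lem}\label{initial}
For $\|\si\|$ small depending on $A$, lemma \ref{extract} applies to $H$. It yields energies $E_0$ and an activity $K_0\in\cK_0$ with
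$\|K_0\|\le\cO_A(1)(\ep+\|\si\|)$. On $\bbZ^3$ at $\la=0$, $K_0$ is symmetric and
\begin{equation}
K_0=-V(\si)+R(\si).
\end{equation}
Here $R$ has Lipschitz constant $\cO_A(1)(\ep+\rho)$ on $\|\si\|\le\rho$, for small $\rho$.
\end{lem}

\pr Give $\tilde K$ the norm obtained by replacing $A$ with $A^2$ and $W_0$ with $D/8$. A test function with $\|f\|_{0,X}\le1$ has
$\ell^{3/2}|\pa f|\le1$ on $X$. So by theorem \ref{debye} this norm is $\cO_A(\ep)$.
We also have $\|S-S'\|\le\|\Si\|\,\|\si-\si'\|$ and $\ell^{3/2}\|\Si\|\le1$, and $\max_X|\pa\phi|\le\cO(1)e^{D/8}$.
The bound on five derivatives of $K_D$ therefore shows that $\tilde K$ is Lipschitz in $\si$ with constant $\cO_A(\ep)$.

The function $V(\si,B)$ and its derivatives are bounded by $\cO(1)\|\si\|(1+D(B,\phi))$. Hence $e^{-V(\si,B)}-1$ has norm $\cO(1)\|\si\|$ with the
regulator $e^{D/8}$, also for small complex $\si$.

Now treat $\tilde K$ and $\si$ as independent variables in (\ref{H0}), with $\|\tilde K\|<1$ and $\|\si\|<A^{-3}$. We have
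$\frac14D(X,\phi+\zeta_0)\le W_0(X,\phi)+D(X,\zeta_0)$. By lemma \ref{reg}, $\|H(X)\|\le(6A^{-2})^{|X|}\le A^{-3|X|/2}$.
So $K_0$ is a bounded analytic function of $(\tilde K,\si)$. It vanishes at the origin, and its derivative in $\si$ there is $-V$.
The assertions follow from Cauchy bounds.

\subsection{the flow}

Define $K_{j+1}=T(K_j)$ and $E_{j+1}(Y)=E(Y;K_j)$. By construction $K_j(X)$ and $E_j(X)$ agree with their values on $\bbZ^3$ when $X$ is interior.
They depend on $\la(x)$ only if $X$ covers $x$.

\begin{thm}\label{stable}
There is $\si\in\cM$, independent of $\La$ and with $\|\si\|\le\cO_A(\ep)$, such that at $\la=0$ the flow exists for all $j$ and
\begin{equation}\label{decay}
\|K_j\|_j\le\cO_A(\ep)L^{-j/2}.
\end{equation}
This holds on $\bbZ^3$ and in every box.
\end{thm}

\pr First take $\La=\bbZ^3$. Consider sequences $(\si,K_0,K_1,\dots)$ with $K_j$ symmetric, in the norm $\max(A\|\si\|,\sup_jL^{j/2}\|K_j\|)$. Put
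\[
F_{-1}=R(\si)\hs F_j=T(K_j)-V(\hat\si(K_j))\quad(j\ge0).
\]
By (\ref{sV}) the linear part of $F_j$ is $\cL\big(K_j-V(\hat\si(K_j))\big)$. By lemmas \ref{contract} and \ref{initial}, every $F_j$ has Lipschitz constant
$\cO(L^{-1})$ on a ball whose radius depends only on $L,A$. Define a map on sequences by
\begin{equation}
\si'=\sum_{i\ge-1}\hat\si(F_i)\hs K'_{j+1}=F_j-V\Big(\sum_{i\ge j}\hat\si(F_i)\Big)\quad(j\ge-1).
\end{equation}
By (\ref{sV}) it has Lipschitz constant $\cO(L^{-1/2})\le1/2$, and it moves the origin by $\cO_A(\ep)$. So it has a fixed point of norm $\cO_A(\ep)$.
At the fixed point $K_0=R(\si)-V(\si)$ and $\hat\si(K_j)=-\sum_{i\ge j}\hat\si(F_i)$. Hence $K_{j+1}=T(K_j)$.

Now use the same $\si$ in a box, and call the activities $K^\La_j$. Split $K_j^\La$ into its restriction to interior polymers, where it equals $K_j$,
and the rest. Lemma \ref{contract} gives
\[
\|K^\La_{j+1}\|\le\cO(1)\|K_j\|+\cO(L^{-1})\|K^\La_j\|+\cO_A(1)\|K^\La_j\|^2,
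\]
and (\ref{decay}) follows by induction from lemma \ref{initial}.

\section{The quantum plasma}\label{result}

From now on $\si$ is the operator of theorem \ref{stable}.

\subsection{the infinite volume limit}

Fix sites $x,y$ and a scale $i$. Let ${\bf K}=(K_j)_{j\ge i}$ be any sequence of activities, and let $\de\in\cK_i$ be supported on polymers
covering $x$ or $y$. Define
\begin{equation}
\de_i=\de\hs\de_{j+1}=T(K_j+\de_j)-T(K_j)
\end{equation}
and
\begin{equation}\label{Phi}
\Phi_i(\de,{\bf K})=\sum_{j\ge i}\sum_Y\big(E(Y;K_j+\de_j)-E(Y;K_j)\big).
\end{equation}
Each $\de_j$ is supported on polymers covering $x$ or $y$, and only such $Y$ contribute. By lemma \ref{contract} there is $\rho>0$, depending only on $L,A$,
such that $\|\de_{j+1}\|\le\frac12\|\de_j\|$ whenever $\|\de\|<\rho$ and $\sup_j\|K_j\|<\rho$. The terms of (\ref{Phi}) are then at most
$\cO_A(1)2^{i-j}A^{-|Y|}$. Thus on this domain $\Phi_i$ is analytic and bounded by $\cO_A(1)$.

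Let the sources be supported on $\{x,y\}$, and let ${\bf K}$ be the flow at $\la=0$. Then $\de_j=K_j(\la)-K_j(0)$, and $\|\de_0\|\le\cO_A(\ep)$ by lemma
\ref{initial}. So the flow with sources exists for all $j$. By (\ref{RG}) and (\ref{limit})
\begin{equation}\label{sum}
\log\frac{Z_\La(\la)}{Z_\La(0)}=\sum_{j\ge0}\sum_Y\big(E_j(Y,\la)-E_j(Y,0)\big).
\end{equation}
The series is dominated uniformly in $\La$ and $\la$, and each term is independent of $\La$ once $Y$ is interior. Hence it converges to the same series on $\bbZ^3$
as $\La\uparrow\bbZ^3$, and so do its derivatives in $\la$. The limit does not depend on the sequence of boxes, and is therefore translation invariant.
This proves the first part of theorem \ref{main}.

\subsection{one source}

On $\bbZ^3$ let $J_j(x)=\pa K_j/\pa\la_a(x)$ at $\la=0$. It is located at $x$, and $\|J_0(x)\|\le\be^{-1/3}$ by a Cauchy bound. By (\ref{decay})
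\begin{equation}\label{J}
J_{j+1}(x)=(\cL+\cN_j)J_j(x)\hs\|\cN_j\|\le\cO_A(\ep)L^{-j/2},
\end{equation}
where $\cN_j=T'(K_j)-\cL$.

The blocks break translation invariance, but it is restored in the Taylor coefficients. In a finite box
$\cZ_j(\phi)/\cZ_j(0)=\sum_XK_j(X,\phi)$. By (\ref{nolin}) a product of two activities is of fourth order at $\phi=0$.
So for $n=2,3$ and polynomials $p_i$, dominated convergence gives
\begin{equation}\label{intrinsic}
\sum_{X\ \mathrm{connected}}(J_j(x))_n(X,0;p_1,\dots,p_n)=\lim_{\La\uparrow\bbZ^3}\frac{\pa}{\pa\la_a(x)}(\log\cZ_j)_n(0;p_1,\dots,p_n)\Big|_{\la=0}.
\end{equation}
The definition (\ref{Zj}) does not involve the position of the blocks, and the limit holds along any sequence of boxes.
Hence (\ref{intrinsic}) is unchanged when a lattice symmetry is applied to $x$ and the $p_i$ together. In particular
$\ga_{a,j}=\ga(J_j(x))$ is independent of $x$ and invariant under the cubic group. It is also real, so like $\hat\si$ it is an element of $\cM$.

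\begin{lem}\label{one}
The limit $\ga_a=\lim_j\ga_{a,j}$ exists, and
\begin{equation}\label{close}
\ell^{-3}\|\ga_a-\ga_{a,0}\|\le\cO_A(1)\,\be^{7/3}|\log\be|.
\end{equation}
If all sites within distance two of $x$ are good, then for $|\al|\le2$ and $j\ge1$
\begin{equation}\label{ope}
\big\|\pa_x^\al\big(J_j(x)-Q_x(\ga_a)\big)\big\|_j\le\cO_\be(1)\,r_j^{-7/2-|\al|}\hs
\|\pa_x^\al Q_x(\ga_a)\|_j\le\cO_\be(1)\,r_j^{-3-|\al|}.
\end{equation}
Here $\cO_\be(1)$ may depend on $\be$, but not on $j$ or $x$.
\end{lem}

\pr Let $x$ be good. Write $J_j=Q_x(\ga_{a,j})+J'_j$, so that $\ga(J'_j)=0$, and put $m_j=r_j^3\|J'_j\|$. Then (\ref{J}) reads
\[
Q_x(\ga_{a,j+1}-\ga_{a,j})+J'_{j+1}=\cL J'_j+\cN_jJ_j.
\]
Applying $\ga$ separates the two terms on the left. By (\ref{gQ}) and the first part of lemma \ref{point},
\[
m_{j+1}+A\|\ga_{a,j+1}-\ga_{a,j}\|\le\cO(L^{-1})\,m_j+\cO_A(\ep)L^{-j/2}\big(m_j+A\|\ga_{a,j}\|\big).
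\]
Initially $m_0+A\|\ga_{a,0}\|\le m$, with $m=\cO(1)\ell^3\be^{-1/3}$. By induction the left side is at most $mL^{-(j+1)/2}$, and $A\|\ga_{a,j}\|\le2m$.
This gives the limit, and the first bound in (\ref{ope}) for $\al=0$. It also gives $r_j^3\|J_j\|\le\cO(m)$. With the third part of lemma \ref{point} we now have
\[
\|\ga_{a,j+1}-\ga_{a,j}\|\le\cO_A(m)\min\big(L^{-j/2},\tr\Si\big).
\]
Summing over $j$ proves (\ref{close}).

For $j\ge1$ the sites within distance two of $x$ lie in one $j$-block $B$. The second bound in (\ref{ope}) follows from the Leibniz rule.
Let $R_j(x)=J_j(x)-Q_x(\ga_a)$. By (\ref{intrinsic}), a difference in $x$ acts on the sum defining $[R_j(x)]$ as a difference on the polynomials.
Since $\|\pa_\mu p\|_{j,B}\le r_j^{-1}\|p\|_{j,B}$, we get
\[
[\pa_x^\al R_j(x)]\le\cO(1)\,r_j^{-|\al|}\,[R_j(x)]\le\cO_\be(1)\,r_j^{-7/2-|\al|}.
\]
Apply $\pa_x^\al$ to $R_{j+1}=\cL R_j+\cN_j(R_j+Q_x(\ga_a))$, and use the second part of lemma \ref{point}:
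\[
\|\pa^\al_xR_{j+1}\|\le\cO(L^{-6})\|\pa^\al_xR_j\|+\cO_\be(1)\,r_j^{-7/2-|\al|}.
\]
Since $7/2+|\al|<6$, iteration gives (\ref{ope}).

\subsection{two sources}

We now prove the second part of theorem \ref{main}.

\begin{thm}\label{two}
The estimate (\ref{tail}) holds with
\begin{equation}\label{Aab}
\cA_{ab}=\frac3{(4\pi)^2}\,\tr(\ga_a\Si\ga_b\Si).
\end{equation}
\end{thm}

\pr After translating $x$ and $y$ together, we may assume that all sites within distance two of either are good. To see this, write the coordinates of their $0$-blocks
in base $L$ with digits between $\pm(L-1)/2$. It is enough that all digits have modulus at most $(L-1)/2-36$.
Choose the digits of the translation in turn, starting with the lowest. At each place and in each coordinate at most $144$ values are forbidden, so a choice exists.
After finitely many places the two sites lie in one block, and we move this block to the origin.

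Let $|x-y|$ be large, and choose $i\ge1$ with $r_i\le|x-y|^{41/42}<r_{i+1}$. Take one source $\la_a$ within distance two of $x$ and one source $\la_b$ within distance two of $y$.
The terms with $j>i$ in (\ref{sum}) add up to $\Phi_i(\de_i(\la),{\bf K})$.

For $j\le i$ the mixed derivative of $E_j(Y)$ or $K_j(Y)$ vanishes unless $Y$ covers both sources. This forces $|Y|\ge|x-y|/(2r_i)$.
By the bound $A^{-5|Y|/4}$ of lemma \ref{extract} and Cauchy bounds, the terms with $j\le i$ contribute less than any power of $1/|x-y|$ to $G_{ab}$.
The same is true of the term containing the mixed derivative of $\de_i$.
Let $\Phi''_i({\bf K})$ be the second derivative of $\Phi_i$ in $\de$ at $\de=0$. Up to these errors we have, for $|\al|,|\al'|\le2$,
\[
\pa_x^\al\pa_y^{\al'}G_{ab}(x-y)=\Phi_i''({\bf K})\big(\pa_x^\al J^a_i(x),\pa_y^{\al'}J^b_i(y)\big),
\]
where the superscript on $J$ shows the source. By Cauchy bounds and (\ref{decay}), $\Phi''_i({\bf K})$ has norm $\cO_A(1)$ and differs from $\Phi''_i(0)$ by $\cO_A(L^{-i/2})$.
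Put $k=|\al|+|\al'|$. Lemma \ref{one} gives
\begin{equation}\label{free}
\pa_x^\al\pa_y^{\al'}G_{ab}(x-y)=\pa_x^\al\pa_y^{\al'}\Phi_i''(0)\big(Q_x(\ga_a),Q_y(\ga_b)\big)+\cO_\be\big(r_i^{-13/2-k}\big).
\end{equation}
Since $k\le4$, the error is $\cO_\be(|x-y|^{-6-k-1/4})$.

The main term is a Gaussian integral. The $i$-blocks of $x$ and $y$ do not touch. So in a finite box (\ref{RG}) gives, for small $s,s'$,
\[
\exp\Phi_i\big(sQ_x(\ga_a)+s'Q_y(\ga_b),0\big)=\bbE\big[(1+sQ_x(\ga_a))(1+s'Q_y(\ga_b))\big]
\]
with the field $\sum_{j>i}\zeta_j$. At distances greater than $r_i/4$ the covariance of this field agrees with $C_\La\otimes\Si$.
Apply Wick's rule and let $\La\uparrow\bbZ^3$. With $C=(-\De)^{-1}$ we obtain
\begin{equation}
\Phi_i''(0)\big(Q_x(\ga_a),Q_y(\ga_b)\big)=\frac12\,\tr(\ga_a\Si\ga_b\Si)\sum_{\mu,\nu=1}^3\big(\pa_\mu\pa_{-\nu}C(x-y)\big)^2.
\end{equation}

The function $C(x)$ has an asymptotic expansion to all orders in smooth homogeneous functions of decreasing integer degree, beginning with $(4\pi|x|)^{-1}$; see \cite{Uch98}.
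So the last sum has such an expansion beginning with $6(4\pi)^{-2}|x-y|^{-6}$, and its differences can be taken term by term.
Every difference of order at most four has the form $\pa_x^\al\pa_y^{\al'}$, so (\ref{free}) gives the result.

\subsection{the amplitude}

It remains to compute $\ga_a$. Let $\Pi\in\cM$ be the multiplier $|n|^{-4/5}$, so that $\langle u,\Pi u\rangle=\int_0^1u^2ds$.

\begin{lem}\label{value}
As $\be\to0$ we have $\ell^{-3}S^{-2}\ga_a=\be^2k_a\Pi+o(\be^2)$ in operator norm.
\end{lem}

\pr By (\ref{close}) we may replace $\ga_a$ by $\ga_{a,0}$. We may also compute in the cube $\La$ of side about $\ell\log^2\be$ centered at the origin, with the source at the origin.
Indeed a polymer which covers the origin and is not interior has at least $c\log^2\be$ blocks, so the error is smaller than any power of $\be$.
The number of sites is $|\La|=\cO(\be^{-5/3}\log^6\be)$.

Let $\bar\eta\in\cH^3$ have norm one, and put $\|\bar\eta\|_2^2=\sum_\mu\int_0^1\bar\eta_\mu^2ds$. Let $\phi$ be the linear function with $\ell^{3/2}S\pa\phi=\bar\eta$.
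By the finite volume form of (\ref{intrinsic}), we must show that at $\tau=0$ and $\la=0$
\begin{equation}\label{goal}
\frac{\pa^2}{\pa\tau^2}\frac\pa{\pa\la_a(0)}\log\cZ_0(\tau\phi,\la)=\be^2k_a\|\bar\eta\|_2^2+o(\be^2),
\end{equation}
uniformly in $\bar\eta$.

Let $\langle\cdot\rangle$ be the product of the probability measures proportional to $\prod_xw(\vp(x))\,d\mu_{gC_\La}(\vp)$ and to
$e^{-\sum_BV(\si,B,\zeta_0)}$ times the law of $\zeta_0$. Put $\eta_0=\ell^{3/2}S\pa\zeta_0$. This measure is even, and $\vp(x)$ and $\eta_0$ are $\cO(\be^{1/2})$ in every $L^p$.
For $\eta_0$ this holds because its law is Gaussian. For $\vp$ we use an argument of \cite{FrPa78}. Since $w$ has nonnegative Fourier coefficients,
$\int\prod_xw(\vp+u)\,d\mu_{gC_\La}$ is largest at $u=0$. Hence $\langle e^{s\vp(x)}\rangle\le e^{s^2gC_\La(x,x)/2}$.

The cross term between $\phi$ and $\zeta_0$ in $V$ vanishes, because $\phi$ is linear and $\zeta_0$ is zero on the walls. So up to a factor independent of $\la$ we have
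$\cZ_0(\tau\phi,\la)=\langle e^{\cV}\rangle$. Here $\cV$ is the exponent in (\ref{I}) at $\eta=\eta_0+\tau\bar\eta$, minus $\sum_{x,\pm}\Omega(\pm i\vp(x))$.
Write $\cV=\cV^0+\cW$, where $\cV^0$ is the value at $\vp=0,\eta_0=0$, and let $O_a=\pa\cW/\pa\la_a(0)$. Then
\begin{equation}\label{split}
\frac{\pa\log\cZ_0}{\pa\la_a(0)}=\frac{\pa\cV^0}{\pa\la_a(0)}+\frac{\langle O_ae^{\cW}\rangle}{\langle e^{\cW}\rangle}.
\end{equation}
Primes will denote derivatives in $\tau$ at $\tau=0$, $\la=0$.

Consider the first term. It vanishes for $a=0$. Let $x$ be a site whose neighbors are in $\La$. Walks of at least four steps contribute $\cO(\be^4)$ to
$(\pa\cV^0/\pa\la_\pm(x))''$. For each axis there are four walks of two steps through $x$. For given jump times they pair off into walks with equal phases, whose times spent at $x$ add up to $n$.
So by (\ref{v}) the walks of two steps contribute
\[
(\be t_\pm)^2\sum_n\vs^{n-1}z^n\sum_{\mu=1}^3\int_{0<s_1<s_2<n}2\cos\big(\tau\bar\eta_\mu(s_1)-\tau\bar\eta_\mu(s_2)\big)
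=(\be t_\pm)^2\ka_3\sum_{\mu=1}^3\Big|\int_0^1e^{i\tau\bar\eta_\mu}ds\Big|^2
\]
to $\pa\cV^0/\pa\la_\pm(x)$. Since $\bar\eta$ has mean zero,
\begin{equation}\label{direct}
\Big(\frac{\pa\cV^0}{\pa\la_\pm(x)}\Big)''=-2\ka_3\be^2t_\pm^2\|\bar\eta\|_2^2+\cO(\be^4).
\end{equation}

Now consider the second term in (\ref{split}). By lemma \ref{rep}, $\cW,\cW',\cW''$ are $\cO(|\La|\be^2)=o(1)$ uniformly in the fields, and they are $\cO(|\La|\be^{5/2})$ in every $L^p$.
Also $O_a=\cO(\be^{1/2})$ and $O_a',O_a''=\cO(\be^{5/2})$ in every $L^p$. Differentiate twice and write $e^\cW=1+\cO(|\cW|)$.
Terms with a derivative on $O_a$ are $\cO(\be^{5/2})$. Terms with two or more factors $\cW,\cW',\cW''$ are $\cO(|\La|^2\be^{11/2})=o(\be^2)$.
What remains is the covariance of $O_a$ and $\cW''$.

Expand both of these to second order in $(\vp,\eta_0)$, with a remainder of third order. Linear and quadratic terms are uncorrelated, since the measure is even.
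So we may keep only the linear terms, with an error $\cO(|\La|\be^4)=o(\be^2)$.
The linear term of $O_0$ is $i\vp(0)$, and that of $O_\pm$ is $\pm i\ka_2\vp(0)+\cO(\be^{5/2})$.
The linear term of $\cW''$ is $(f,\vp)$ plus a function of $\eta_0$, which is independent of $\vp$. Here $f=\cO(\be^2)$.
The field $\vp$ enters (\ref{v}) through $\la_\pm\pm i\vp$, so away from the walls (\ref{direct}) gives
\[
f(x)=-2i\ka_3\be^2(t_+^2-t_-^2)\|\bar\eta\|_2^2+\cO(\be^4).
\]

Integration by parts gives
\[
\langle\vp(0)\,(f,\vp)\rangle=\sum_x(-g^{-1}\De_\La+\ka)^{-1}(0,x)\Big(f(x)+\big\langle\cU'(\vp(x))\,(f,\vp)\big\rangle\Big).
\]
By (\ref{U}) the last expectation is $\cO(|\La|\be^4)=o(\be^2)$. The kernel is $\ka^{-1}$ times the probability that a random walk killed at rate $g\ka$ dies at $x$ before leaving $\La$.
The side of $\La$ is much larger than $g^{-1/2}$, so the walk dies away from the walls with probability $1-o(1)$. Since $\ka=2\ka_2$,
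\[
\langle i\vp(0)\,(f,\vp)\rangle=\be^2k_0\|\bar\eta\|_2^2+o(\be^2).
\]
This is (\ref{goal}) for $a=0$. For $a=\pm$ we multiply by $\pm\ka_2$ and add (\ref{direct}). The coefficient is $-2\ka_3t_\pm^2\pm\ka_2k_0=k_\pm$, which proves the lemma.
\bigskip

Finally insert lemma \ref{value} in (\ref{Aab}). We have $\ell^3\Si=g\Si_0$ and $S\to1$, and
\[
\tr(\Pi\Si_0)^2=\sum_{n\ne0}(2\pi n)^{-4}=\frac1{720}.
\]
Therefore $\cA_{ab}=3(4\pi)^{-2}g^2\be^4(k_ak_b/720+o(1))$, which is (\ref{amp}). Theorem \ref{main} is proved.

\end{document}
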